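\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propA}[theoremA]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lep}{{|\log\ep|}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\A}{\mathsf{A}}
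\newcommand{\pmin}{\rho_\ep}
\newcommand{\Bfield}{B_\ep^0}
\newcommand{\fen}{F_{\ep,\pmin}}
\newcommand{\meis}{\pmin e^{ih_\ex\phi_\ep^0},h_\ex A_\ep^0}
\newcommand{\Hdiv}{\dot H^1_{\diver=0}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2}}

\title[A short proof of clearing-out with pinning]{A short proof of clearing-out for the pinned three-dimensional Ginzburg--Landau model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'iaz-Vera, Rom\'an, and Yamamoto recently showed that, below the first critical field, the modulus of a global minimizer of the pinned three-dimensional magnetic Ginzburg--Landau energy is uniformly close to the pinning profile. We give a short proof that uses no Pohozaev identity, monotonicity formula, or pointwise gradient bound. An algebraic identity and the Sobolev inequality show that, at small free energy, the magnetic gain is negligible compared with the free energy. Minimality then makes the free energy too small for a vortex core to exist. The proof gives a rate of convergence, and it needs a H\"older bound on the pinning profile in place of a Lipschitz bound.
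\end{abstract}
\maketitle

\section{Introduction}

In Ginzburg--Landau theory, the equilibrium states of an inhomogeneous superconductor in an applied magnetic field are the minimizers of
\begin{equation}\label{GL}
GL_\ep(\uu,\A):=\frac12\int_\Omega\Big(|\nabla_\A\uu|^2+\frac1{2\ep^2}(a_\ep-|\uu|^2)^2\Big)+\frac12\int_{\R^3}|\curl\A-H_\ex|^2 .
\end{equation}
We adopt the setting and notation of \cite{DRY}:
\begin{itemize}
\item The sample $\Omega\subset\R^3$ is a bounded, simply connected $C^2$ domain with outer unit normal $\nu$.
\item The unknowns are the order parameter $\uu:\Omega\to\CC$ and the magnetic potential $\A:\R^3\to\R^3$. We write $\nabla_\A:=\nabla-i\A$.
\item The pinning term $a_\ep:\Omega\to[b,1]$ is measurable, and $b\in(0,1)$ is fixed.
\item The applied field is $H_\ex=h_\ex H_{0,\ex}$. Its intensity is $h_\ex\geq0$, and its profile is a fixed bounded field $H_{0,\ex}=\curl A_{0,\ex}$, with $A_{0,\ex}\in H^1_\loc(\R^3,\R^3)$.
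\item The small number $\ep>0$ is the inverse of the Ginzburg--Landau parameter.
\end{itemize}
With $\ip zw:=\Re(\overline zw)$, the \emph{vorticity} of a configuration is
$$
\mu(u,A):=\curl\big(\ip{iu}{\nabla_Au}+A\big).
$$
Neither the energy nor the vorticity changes under a gauge transformation $(u,A)\to(ue^{i\Phi},A+\nabla\Phi)$.

\medskip
Minimizers acquire vortices when $h_\ex$ crosses the \emph{first critical field}. For $a_\ep\equiv1$, Rom\'an \cite{RomCMP} located this field up to $O(\log\lep)$ by means of the $\ep$-level estimates of \cite{RomARMA}, and proved that minimizers have no zeros below it. D\'iaz-Vera and Rom\'an \cite{DR} extended the $\ep$-level estimates to \eqref{GL} and used them to bound the first critical field from below. The matching upper bound is in \cite{RomUp}. In \cite{DR}, vortices are excluded only in the weak sense that the vorticity tends to zero, and the pointwise statement is left as an open problem. It was proved by D\'iaz-Vera, Rom\'an, and Yamamoto \cite[Theorem 1.2]{DRY}. The purpose of this paper is to give a simpler proof of their theorem.

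\subsection{Decoupling of the pinning term}

The \emph{pinning profile} $\pmin$ is the positive minimizer of
$$
E_\ep(v):=\frac12\int_\Omega\Big(|\nabla v|^2+\frac1{2\ep^2}(a_\ep-|v|^2)^2\Big).
$$
It is Lipschitz for each fixed $\ep$, and $b\leq\pmin^2\leq1$. By the identity of Lassoued and Mironescu \cite{LM} (see \cite[Section 2]{DR} for this version),
\begin{equation}\label{LM}
GL_\ep(\pmin v,\A)=E_\ep(\pmin)+\frac12\int_\Omega\Big(\pmin^2|\nabla_\A v|^2+\frac{\pmin^4}{2\ep^2}(1-|v|^2)^2\Big)+\frac12\int_{\R^3}|\curl\A-H_\ex|^2 .
\end{equation}
Accordingly, we work with the \emph{weighted free energy}
$$
\fen(u,A):=\frac12\int_\Omega\Big(\pmin^2|\nabla_Au|^2+\frac{\pmin^4}{2\ep^2}(1-|u|^2)^2\Big)+\frac12\int_{\R^3}|\curl A|^2 .
$$

\subsection{Clearing-out and strong vortexlessness}

Let $F$ be the weighted free energy that remains after the Meissner state, defined below, is factored out of a minimizer. Below the first critical field, the $\ep$-level estimates make $F$ smaller than a large negative power of $\lep$. In three dimensions, however, a defect of diameter $\ep$ costs only an energy of order $\ep$. The problem is to close the gap between these two sizes.

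The usual way is a monotonicity formula, which carries energy bounds down to scale $\ep$ \cite{Riv,LR,BBO,Chi}. The homogeneous result of \cite{RomCMP} depends on it through \cite{Chi}. The proof in \cite{DRY} develops a weighted version. This involves a Pohozaev identity up to the boundary, estimates for its error and trace terms, a pointwise gradient bound, and a comparison of three gauges. It also requires $\|\nabla\pmin\|_{L^\infty}$ to be bounded by a power of $\lep$.

We close the gap by improving the bound on $F$ itself. Comparison with the Meissner state gives, up to powers of $\lep$ in the last term,
$$
F\leq h_\ex P+\ep F^{1/2},
$$
where $h_\ex P$ is the magnetic gain due to the vorticity. Lemma~\ref{lem:key} shows that, again up to powers of $\lep$,
$$
|P|\leq(F^{1/2}+\ep^{1/2})F,
$$
\emph{whether or not the configuration has vortices}. Logarithmic smallness of $F$ is therefore enough to absorb $h_\ex P$. This leaves $F$ almost of order $\ep^2$, far below the cost of a defect.

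An absorption of this kind occurs in the last step of \cite{DRY}, but there it comes after clearing-out, because the vorticity estimate used requires $|u|\geq1/2$. The idea behind Lemma~\ref{lem:key} comes from traveling waves for the Gross--Pitaevskii equation, where the momentum plays the role of $P$. B\'ethuel, Gravejat, and Saut \cite{BGS} proved that there are no nonconstant traveling waves of small energy in three dimensions. Mari\c s \cite{Mar} defines the momentum modulo derivatives and estimates it by the energy when the energy is small. The expression of the momentum through $(\Re u-1)\nabla\Im u$ is customary in that literature, see for instance \cite{JLZ}, and a Sobolev-type inequality involving the momentum in higher dimensions appears in \cite{BBM}.

\subsection{Main result}

The energy \eqref{GL} is minimized over $H^1(\Omega,\CC)\times[h_\ex A_{0,\ex}+H_{\curl}]$, where $H_{\curl}$ consists of the fields in $H^1_\loc(\R^3,\R^3)$ whose curl is in $L^2(\R^3,\R^3)$. We write $\Hdiv$ for the divergence-free fields in the homogeneous Sobolev space $\dot H^1(\R^3,\R^3)$.

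Let us recall the Meissner state of \cite{DR}. Given $A$, let $\phi_A\in H^1(\Omega)$ be the minimizer of $\int_\Omega\pmin^2|A-\nabla\phi|^2$ with zero mean. Let $A_\ep^0$ be the minimizer in $A_{0,\ex}+\Hdiv$ of
$$
J_\ep(A):=\frac12\int_\Omega\pmin^2|A-\nabla\phi_A|^2+\frac12\int_{\R^3}|\curl(A-A_{0,\ex})|^2,
$$
and put
$$
\phi_\ep^0:=\phi_{A_\ep^0},\qquad Y:=A_\ep^0-\nabla\phi_\ep^0 .
$$
The \emph{Meissner state} is $(\meis)$. By the definition of $\phi_\ep^0$,
\begin{equation}\label{orth}
\int_\Omega\pmin^2Y\cdot\nabla v=0\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
Hence there is a unique\footnote{If $\partial\Omega$ is disconnected, $\Bfield$ is normalized to have zero flux through each component.} field $\Bfield\in H^1(\Omega,\R^3)$ with
$$
\curl\Bfield=\pmin^2Y\ \text{ and }\ \diver\Bfield=0\ \text{ in }\Omega,\qquad \Bfield\times\nu=0\ \text{ on }\partial\Omega,
$$
and it satisfies $\|\Bfield\|_{H^1(\Omega)}\leq C(\Omega)\|Y\|_{L^2(\Omega)}$.

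Let $\mathcal N$ be the class of normal $1$-currents supported in $\overline\Omega$ with boundary supported in $\partial\Omega$, and let $|\cdot|$ denote mass. The weighted isoflux constant and the leading term of the first critical field are
$$
\mathrm R_\ep:=\sup_{\Gamma\in\mathcal N}\frac{\ip\Gamma\Bfield}{|\pmin^2\Gamma|},\qquad H^\ep_{c_1}:=\frac{\lep}{2\mathrm R_\ep}.
$$
Throughout the paper we assume that, for some $\alpha\in(0,1)$ and $M_0,\kappa,C_1,C_2>0$ independent of $\ep$,
\begin{gather}
\|\pmin\|_{C^{0,\alpha}(\overline\Omega)}\leq C_1\lep^{M_0},\label{H1}\\
a_\ep\text{ is constant in }\{x\in\Omega:\dist(x,\partial\Omega)\leq C_2\lep^{-\kappa}\}.\label{H2}
\end{gather}
We set $M:=4M_0/\alpha$.

\begin{theorem}[Clearing-out up to the boundary]\label{thm:main}
Assume \eqref{H1}, \eqref{H2}, and $\liminf_{\ep\to0^+}\mathrm R_\ep>0$. There are $\ep_0,K_0,C>0$ with the following property. Let $\ep<\ep_0$ and $h_\ex\leq H^\ep_{c_1}-K_0\log\lep$, let $(\uu,\A)$ be a global minimizer of $GL_\ep$, and set
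\begin{equation}\label{fluct}
(u,A):=\big(\pmin^{-1}\uu e^{-ih_\ex\phi_\ep^0},\A-h_\ex A_\ep^0\big).
\end{equation}
Then
\begin{enumerate}[leftmargin=*,itemsep=3pt,label=\normalfont(\alph*)]
\item $\||\uu|-\pmin\|_{L^\infty(\Omega)}\leq\|1-|u|\|_{L^\infty(\Omega)}\leq C\ep^{1/2}\lep^{5M+3}$,
\item $\fen(u,A)+\|\mu(u,A)\|_{L^1(\Omega)}\leq C\ep^2\lep^{4M+4}$,
\item $0\leq GL_\ep(\meis)-GL_\ep(\uu,\A)\leq C\ep^2\lep^{4M+4}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains Theorems 1.1 and 1.2 of \cite{DRY}. In place of \eqref{H1}, those results assume that a power of $\lep$ bounds $\|\nabla\pmin\|_{L^s}$, with $s>3$ and $s=\infty$ respectively. Either bound implies \eqref{H1} by Morrey's inequality. They measure the vorticity in the dual of $C_T^{0,\gamma}$, the space of $\gamma$-H\"older fields $B$ on $\overline\Omega$ with $B\times\nu=0$ on $\partial\Omega$. For every $\gamma\in(0,1]$ this dual norm is at most the $L^1$ norm, which is $o(\ep)$ by (b). Moreover, a single $K_0$ serves for all values of the auxiliary parameters $N$, $\gamma_0$, and $k$ of \cite{DRY}.
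\end{remark}

\begin{remark}
We use no result of \cite{DRY}. The only input from vortex analysis is Theorem~\ref{thm:eplevel} below. As in \cite{DRY}, it serves only to make $F$ logarithmically small. We do not use \cite[Proposition 2.2]{DR}, in whose proof a gap was pointed out in \cite{RomMeta}. Our argument relies on minimality, so it does not give the local estimates for critical points found in \cite[Section 4]{DRY}.
\end{remark}

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:reg} proves one linear estimate and applies it to the Meissner state. Section~\ref{sec:tool} contains the bound on the magnetic gain, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $\ep$ is small, $L:=\lep$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Constants $C$ do not depend on $\ep$, on $h_\ex$, or on the configuration.

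\subsection{Gauge choice and linear estimates}

For every $A\in H_{\curl}$ there is $\Phi\in H^2_\loc(\R^3)$ with $A-\nabla\Phi\in\Hdiv$; see \cite[Lemma 2.1]{RomCMP}. Since Theorem~\ref{thm:main} is gauge invariant, we may assume that $A\in\Hdiv$ in \eqref{fluct}. No other gauge will be used. The Sobolev inequality then gives
\begin{equation}\label{sob}
\|A\|_{L^6(\R^3)}\leq C\|\nabla A\|_{L^2(\R^3)}=C\|\curl A\|_{L^2(\R^3)}.
\end{equation}

We need two classical facts. In the first, $W^{1,p}(\Omega)/\R$ carries the norm $\|\nabla\cdot\|_p$.

\begin{theoremA}[{\cite{SS} and \cite[Section 3]{AS}}]\label{thm:classical}
Let $1<p<\infty$ and $p'=p/(p-1)$.
\begin{enumerate}[leftmargin=*,itemsep=3pt,label=\normalfont(\roman*)]
\item The map sending $w$ to the functional $v\mapsto\int_\Omega\nabla w\cdot\nabla v$ is an isomorphism from $W^{1,p}(\Omega)/\R$ onto $(W^{1,p'}(\Omega)/\R)^*$.
\item If $B,\curl B\in L^p(\Omega,\R^3)$, $\diver B=0$ in $\Omega$, and $B\times\nu=0$ on $\partial\Omega$, then $B\in W^{1,p}(\Omega,\R^3)$ and $\|B\|_{W^{1,p}(\Omega)}\leq C(\Omega,p)(\|B\|_p+\|\curl B\|_p)$.
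\end{enumerate}
\end{theoremA}

\subsection{Energy estimates}

We shall see in Section~\ref{sec:reg}, which does not use this subsection, that $\nabla\phi^0_\ep\in L^6(\Omega)$. Thus $\uu\mapsto u$ in \eqref{fluct} is a bijection of $H^1(\Omega,\CC)$. With
$$
W:=A+h_\ex Y,
$$
identity \eqref{LM} becomes
\begin{equation}\label{LM2}
GL_\ep(\uu,\A)=E_\ep(\pmin)+\frac12\int_\Omega\Big(\pmin^2|\nabla_Wu|^2+\frac{\pmin^4}{2\ep^2}(1-|u|^2)^2\Big)+\frac12\int_{\R^3}|\curl\A-H_\ex|^2 .
\end{equation}

\begin{propA}[Energy splitting; {\cite[Proposition 1.1]{DR}}]\label{prop:split}
If $(\uu,\A)$ is admissible, $(u,A)$ is given by \eqref{fluct}, and $A\in\Hdiv$, then
\begin{equation}\label{split}
GL_\ep(\uu,\A)=GL_\ep(\meis)+\fen(u,A)-h_\ex P(u,A)-Q(u),
\end{equation}
where
$$
P(u,A):=\int_\Omega\big(\ip{iu}{\nabla_Au}+A\big)\cdot\pmin^2Y,\qquad Q(u):=\frac{h_\ex^2}2\int_\Omega\pmin^2|Y|^2(1-|u|^2).
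$$
\end{propA}

To verify this, insert in \eqref{LM2} the identities
\begin{gather*}
|\nabla_Wu|^2=|\nabla_Au|^2-2h_\ex Y\cdot\ip{iu}{\nabla_Au}+h_\ex^2|Y|^2|u|^2,\\
\curl\A-H_\ex=\curl A+h_\ex\curl(A_\ep^0-A_{0,\ex}),
\end{gather*}
and use the Euler--Lagrange equation $\int_{\R^3}\curl(A^0_\ep-A_{0,\ex})\cdot\curl A=-\int_\Omega\pmin^2Y\cdot A$ of $J_\ep$.

The next statement is the part of the $\ep$-level estimates that we need, with $m=2$ and $\gamma=1/2$ in the notation of \cite{DR}.

\begin{theoremA}[$\ep$-level estimates; {\cite[Theorem 1.1]{DR}}]\label{thm:eplevel}
Assume \eqref{H1} and \eqref{H2}. Given $n,C_0>0$, there are $C_*,\ep_*>0$ such that the following holds for $\ep<\ep_*$. If $(u,A)\in H^1(\Omega,\CC)\times H_{\curl}$ and $\fen(u,A)\leq C_0L^2$, then there is a polyhedral current $\nu_\ep\in\mathcal N$ with
\begin{gather}
|\pmin^2\nu_\ep|\,(L-C_*\log L)\leq2\fen(u,A)+C_*L^{-n},\label{lower}\\
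\|\mu(u,A)-\nu_\ep\|_{(C_T^{0,1/2})^*}\leq C_*\big(\fen(u,A)+1\big)L^{-3(n+2)/2}.\label{vort}
\end{gather}
\end{theoremA}

\section{Regularity estimates for the Meissner state approximation}\label{sec:reg}

The following lemma will be applied to $\phi^0_\ep$ and, later, to $u$. It is proved by the classical method of freezing the coefficient. A bound of this type for $\nabla\phi_\ep^0$ was announced in \cite{RomMeta}, and it is obtained in \cite[Section 3]{DRY} under a Sobolev assumption on $\pmin$.

\begin{lemma}[Weighted Neumann problem]\label{lem:lin}
Let $(p,q)=(3,\frac32)$ or $(p,q)=(6,2)$. Suppose that $G\in L^p(\Omega,\R^3)$, $f\in L^q(\Omega)$, and $w\in H^1(\Omega)$ satisfy
\begin{equation}\label{weak}
\int_\Omega\pmin^2\nabla w\cdot\nabla v=\int_\Omega(G\cdot\nabla v+fv)\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
Then $\|\nabla w\|_p\leq CL^M(\|G\|_p+\|f\|_q)$.
\end{lemma}

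\begin{proof}
Put $D:=\|G\|_p+\|f\|_q$. Let $C_p$ be the norm of the inverse of the isomorphism in Theorem~\ref{thm:classical}(i), and let $\eta:=b/(2C_p)$.

\step1{Almost constant coefficients.} Suppose that \eqref{weak} holds with $\pmin^2$ replaced by a measurable $\sigma\geq b$ such that $|\sigma-\sigma_0|\leq\eta$ for a constant $\sigma_0\geq b$. We claim that $\|\nabla w\|_p\leq CD$.

By a Neumann series, the operator with coefficient $\sigma$ is still an isomorphism between the spaces of Theorem~\ref{thm:classical}(i), and its inverse has norm at most $2C_p/b$. The right-hand side of \eqref{weak} vanishes on constants. Since $W^{1,p'}\subset L^{q'}$, it has norm at most $CD$ in $(W^{1,p'}/\R)^*$. So there is a solution $\widetilde w\in W^{1,p}\subset H^1$ with $\|\nabla\widetilde w\|_p\leq CD$. Solutions in $H^1$ are unique up to constants, which proves the claim.

\step2{Localization.} We may assume that $\int_\Omega w=0$. Taking $v=w$ in \eqref{weak} gives $\|w\|_6+\|\nabla w\|_2\leq CD$. By \eqref{H1}, we can choose $\delta=cL^{-M_0/\alpha}\leq1$, with $c>0$ independent of $\ep$, such that
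$$
|\pmin^2(x)-\pmin^2(x_0)|\leq\eta\qquad\text{whenever }x,x_0\in\Omega,\ |x-x_0|\leq2\delta .
$$
Fix $x_0\in\Omega$. Let $\sigma:=\pmin^2$ in $\Omega\cap B_{2\delta}(x_0)$ and $\sigma:=\pmin^2(x_0)$ elsewhere. Take $\zeta\in C_c^\infty(B_{2\delta}(x_0),[0,1])$ with $\zeta=1$ on $B_\delta(x_0)$ and $|\nabla\zeta|\leq C/\delta$. Testing \eqref{weak} with $\zeta v$, we find
$$
\int_\Omega\sigma\nabla(\zeta w)\cdot\nabla v=\int_\Omega\big(\zeta G+\pmin^2w\nabla\zeta\big)\cdot\nabla v+\int_\Omega\big(\zeta f+(G-\pmin^2\nabla w)\cdot\nabla\zeta\big)v .
$$
Since $q\leq2\leq p\leq6$, the two expressions in parentheses are bounded by $CD/\delta$ in $L^p$ and $L^q$ respectively. Step 1 gives $\|\nabla w\|_{L^p(\Omega\cap B_\delta(x_0))}\leq CD/\delta$. Covering $\Omega$ by $C\delta^{-3}$ such balls, we get $\|\nabla w\|_p\leq C\delta^{-4}D\leq CL^MD$.
\end{proof}

\begin{prop}\label{prop:meis}
We have $\|Y\|_2\leq C$ and $\|\nabla\phi^0_\ep\|_6+\|Y\|_6+\|\Bfield\|_{C^{0,1/2}(\overline\Omega)}\leq CL^M$.
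\end{prop}

\begin{proof}
From $J_\ep(A^0_\ep)\leq J_\ep(A_{0,\ex})\leq\frac12\|A_{0,\ex}\|_2^2$ and \eqref{sob} we obtain $\|Y\|_2+\|A^0_\ep\|_6\leq C$. By \eqref{orth}, the function $w=\phi^0_\ep$ solves \eqref{weak} with $G=\pmin^2A^0_\ep$ and $f=0$. Lemma~\ref{lem:lin} therefore bounds $\|\nabla\phi_\ep^0\|_6$, and hence $\|Y\|_6$. Finally, $\|\Bfield\|_6\leq C\|\Bfield\|_{H^1}\leq C$, so Theorem~\ref{thm:classical}(ii) gives $\|\Bfield\|_{W^{1,6}}\leq CL^M$. We conclude by Morrey's inequality.
\end{proof}

\section{The clearing-out tool}\label{sec:tool}

The following lemma takes the place of the monotonicity formula. It assumes neither an equation nor a lower bound for $|u|$.

\begin{lemma}[The magnetic gain at small energy]\label{lem:key}
Let $u\in H^1(\Omega,\CC)$ with $|u|\leq1$, let $A\in\Hdiv$, and write $F:=\fen(u,A)$. Then
\begin{equation}\label{key}
|P(u,A)|\leq C\|Y\|_6\,(F^{1/2}+\ep^{1/2})\,F .
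\end{equation}
Moreover,
\begin{equation}\label{muL1}
\|\mu(u,A)\|_1\leq CF\qquad\text{and}\qquad P(u,A)=\int_\Omega\mu(u,A)\cdot\Bfield .
\end{equation}
\end{lemma}

\begin{proof}
By $\pmin^2\geq b$, \eqref{sob}, and $|\nabla u|\leq|\nabla_Au|+|A|$, we have
\begin{equation}\label{basic}
\|\nabla_Au\|_2+\|\nabla u\|_2+\|A\|_6+\|\curl A\|_2+\ep^{-1}\|1-|u|^2\|_2\leq CF^{1/2}.
\end{equation}

\step1{Distance to a constant.} Let $m$ be the mean of $u$ over $\Omega$. Multiplying $u$ by a constant of modulus one does not change $F$, $P$, or $\mu$, so we may assume $m\in[0,1]$. The Sobolev--Poincar\'e inequality gives $\|u-m\|_6\leq CF^{1/2}$. Integrating the pointwise bound $1-m\leq(1-|u|^2)+|u-m|$ gives $1-m\leq CF^{1/2}$. Hence
\begin{equation}\label{L6}
\|u-1\|_6\leq CF^{1/2}.
\end{equation}
Since $1-|u|^2\leq2|u-1|$, it follows that
\begin{equation}\label{L3}
\|1-|u|^2\|_3\leq\|1-|u|^2\|_2^{1/2}\,\|1-|u|^2\|_6^{1/2}\leq C\ep^{1/2}F^{1/2}.
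\end{equation}

\step2{Removing a gradient.} Write $u=u_1+iu_2$. Then
\begin{equation}\label{current}
\ip{iu}{\nabla_Au}+A=u_1\nabla u_2-u_2\nabla u_1+(1-|u|^2)A .
\end{equation}
Inserting
$$
u_1\nabla u_2-u_2\nabla u_1=\nabla\big((2-u_1)u_2\big)-2(1-u_1)\nabla u_2,\qquad 2(1-u_1)=|u-1|^2+(1-|u|^2),
$$
we obtain
$$
\ip{iu}{\nabla_Au}+A=\nabla\big((2-u_1)u_2\big)-|u-1|^2\nabla u_2+(1-|u|^2)(A-\nabla u_2).
$$
The function $(2-u_1)u_2$ is in $H^1(\Omega)$, so by \eqref{orth} its gradient does not contribute to $P$. H\"older's inequality with exponents $6,3,2$ yields
$$
|P(u,A)|\leq\|Y\|_6\big(\|u-1\|_6^2+\|1-|u|^2\|_3\big)\big(\|\nabla u\|_2+\|A\|_2\big).
$$
Now \eqref{key} follows from \eqref{basic}, \eqref{L6}, and \eqref{L3}.

\step3{The vorticity.} The curl of \eqref{current} is
$$
\mu(u,A)=2\nabla u_1\times\nabla u_2+(1-|u|^2)\curl A-\nabla|u|^2\times A,
$$
so \eqref{basic} gives $\|\mu(u,A)\|_1\leq CF$. For smooth $u$, the identity in \eqref{muL1} is Green's formula, because $\pmin^2Y=\curl\Bfield$ and $\Bfield\times\nu=0$. Both of its sides are continuous in $u\in H^1(\Omega,\CC)$, because $Y\in L^6$ and $\Bfield\in L^\infty$. So it holds in general.
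\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Steps 1 and 2 below are a condensed form of the energy comparison in \cite{RomCMP,DR,DRY}. Lemma~\ref{lem:key} does its work in Step 3. The averaging that ends Step 4 is the elementary argument of \cite[Theorem III.3]{BBH}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r_0>0$ such that $\mathrm R_\ep\geq r_0$ for small $\ep$. Then $h_\ex\leq L/(2r_0)$, whatever the value of $K_0>0$. We take $A\in\Hdiv$ and write $F$, $P$, $Q$ for $\fen(u,A)$, $P(u,A)$, $Q(u)$.

\step1{A priori bound.} Replacing $u$ by $u/\max\{1,|u|\}$ in \eqref{LM2} does not increase $|\nabla_Wu|$, and it strictly lowers the potential term unless $|u|\leq1$ almost everywhere. Hence $|u|\leq1$, and \eqref{basic} and Lemma~\ref{lem:key} apply. By Proposition~\ref{prop:meis},
\begin{equation}\label{Qbound}
0\leq Q\leq h_\ex^2\|Y\|_4^2\,\|1-|u|^2\|_2\leq C\ep L^{2M+2}F^{1/2}.
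\end{equation}
Since the Meissner state is admissible, minimality and \eqref{split} give
\begin{equation}\label{min}
F\leq h_\ex P+C\ep L^{2M+2}F^{1/2}.
\end{equation}
Also $|P|\leq(\|\nabla_Au\|_2+\|A\|_2)\|Y\|_2\leq CF^{1/2}$. Therefore $F\leq C_0L^2$ for small $\ep$, with $C_0$ independent of $K_0$.

\step2{Logarithmic smallness.} Apply Theorem~\ref{thm:eplevel} with $n:=2M+5$, and set
$$
K_0:=\frac{C_*+1}{2r_0},\qquad \Lambda:=L-C_*\log L .
$$
For small $\ep$, the assumption on $h_\ex$ implies
$$
2h_\ex\mathrm R_\ep\leq L-(C_*+1)\log L\leq\Lambda-1\leq(1-L^{-1})\Lambda .
$$
We use \eqref{muL1}, \eqref{vort}, and Proposition~\ref{prop:meis}, then the definition of $\mathrm R_\ep$, and finally \eqref{lower}:
\begin{align*}
h_\ex P&\leq h_\ex\ip{\nu_\ep}{\Bfield}+CL^{M-3n/2}\\
&\leq\tfrac12(1-L^{-1})\Lambda\,|\pmin^2\nu_\ep|+CL^{-n}\\
&\leq(1-L^{-1})F+CL^{-n}.
\end{align*}
By Step 1, the last term of \eqref{min} is also at most $CL^{-n}$. Hence
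$$
F\leq CL^{1-n}=CL^{-2M-4}.
$$

\step3{Algebraic smallness.} By \eqref{key}, Proposition~\ref{prop:meis}, and Step 2,
$$
h_\ex|P|\leq CL^{M+1}\big(L^{-M-2}+\ep^{1/2}\big)F\leq\tfrac12F
$$
for small $\ep$. Inserting this in \eqref{min}, we conclude that
\begin{equation}\label{Fsmall}
F\leq C\ep^2L^{4M+4}.
\end{equation}
Together with \eqref{muL1}, this proves (b). By \eqref{split}, the energy difference in (c) equals $h_\ex P-F+Q$, which is at most $Q$. So (c) follows from minimality, \eqref{Qbound}, and \eqref{Fsmall}.

\step4{The pointwise estimate.} Varying $u$ in \eqref{LM2} gives
$$
\int_\Omega\pmin^2\ip{\nabla u}{\nabla\psi}=\int_\Omega\big(\ip G{\nabla\psi}+\ip f\psi\big)\qquad\text{for all }\psi\in H^1(\Omega,\CC),
$$
where
$$
G:=i\pmin^2Wu,\qquad f:=\ep^{-2}\pmin^4(1-|u|^2)u-i\pmin^2W\cdot\nabla_Wu .
$$
Thus the real and imaginary parts of $u$ solve problems of the form \eqref{weak}. From Proposition~\ref{prop:meis}, \eqref{basic}, and \eqref{Fsmall},
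\begin{equation}\label{data}
\|G\|_6\leq\|W\|_6\leq CL^{M+1},\qquad \|1-|u|^2\|_2\leq C\ep^2L^{2M+2},\qquad\|\nabla u\|_2\leq C .
\end{equation}
Moreover, $|f|\leq\ep^{-2}(1-|u|^2)+|W|^2+|W||\nabla u|$, and the first two terms are bounded by $CL^{2M+2}$ in $L^2(\Omega)$. Lemma~\ref{lem:lin}, first with $p=3$ and then with $p=6$, gives
\begin{align*}
\|\nabla u\|_3&\leq CL^M\big(L^{2M+2}+\|W\|_6\|\nabla u\|_2\big)\leq CL^{3M+2},\\
\|\nabla u\|_6&\leq CL^M\big(L^{2M+2}+\|W\|_6\|\nabla u\|_3\big)\leq CL^{5M+3}.
\end{align*}
Let $x_0\in\overline\Omega$. By Morrey's inequality, every $x\in\Omega\cap B_\ep(x_0)$ satisfies
$$
0\leq1-|u(x_0)|\leq1-|u(x)|^2+C\ep^{1/2}L^{5M+3}.
$$
We average over this set, whose measure is at least $\ep^3/C$, and use \eqref{data}:
$$
1-|u(x_0)|\leq C\ep^{-3/2}\|1-|u|^2\|_2+C\ep^{1/2}L^{5M+3}\leq C\ep^{1/2}L^{5M+3}.
$$
Since $|\uu|=\pmin|u|$ and $\pmin\leq1$, this proves (a).
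\end{proof}

\end{document}
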